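\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{\LARGE\bf Algebraic transformations of Legendre and Gauss functions: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Legendre functions of different degrees and orders are sometimes related by an algebraic change of variable, and some can be reduced in this way to complete elliptic integrals. Here all such transformations are determined, for all complex degrees and orders, with no bound on the degree or genus of the underlying curve. Among functions not given by quadratures, they come from Whipple's formula and three one-parameter identities of Maier, except at 118 arithmetic pairs of parameters. A converse to Maier's theorem on elliptic integral representations follows. The classification is carried out for the general Gauss hypergeometric equation, with both arguments algebraic. The proof compares several hyperbolic triangles attached to one monodromy group.
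\end{abstract}

\section{Introduction}

The Legendre functions $P_\nu^\mu,Q_\nu^\mu$ and the Ferrers functions ${\rm P}_\nu^\mu,{\rm Q}_\nu^\mu$ are solutions of
\begin{equation}\label{eq:leg}
\bigl[(1-z^2)u'\bigr]'+\Bigl[\nu(\nu+1)-\frac{\mu^2}{1-z^2}\Bigr]u=0 .
\end{equation}
Maier~\cite{Maier} obtained two dozen identities among them of the form
\begin{equation}\label{eq:two}
u(L)=A\,v(R),
\end{equation}
where $L,R,A$ are algebraic functions of a parameter~$p$. He deduced that the functions of integer order and degree $\nu\in\ZZ\pm1/r$, $r=2,3,4,6$, can be written in terms of complete elliptic integrals. He left open whether his identities for $\nu=-1/3$ extend to non-zero order, and what other exotic curves exist besides one that relates ${\rm P}_{-1/4}^{-1/10}$ to ${\rm P}_{-1/4}^{-1/5}$.

These questions are cases of a problem going back to Kummer: to find all identities~(\ref{eq:two}) between Gauss functions~${}_2F_1$. Vid\=unas~\cite{Vid1,Vid2}, completing work of Goursat~\cite{Goursat}, solved it when $R$ is a rational function of~$L$, and explicitly set the general case aside. Tu and Yang~\cite{TY} constructed further identities from arithmetic triangle groups. For equations that uniformize Fuchsian groups, the problem is one of commensurability, and is governed by results of Margulis and Takeuchi~\cite{Margulis,Tak,CFN}. The case of algebraically independent parameters is treated in~\cite{BCFN}. Recently Shemyakov~\cite{Shem} solved Wolfart's problem, on the algebraic relations among Gauss functions with rational parameters, in the case without changes of variable. He left open the classification of the changes of variable that give isomorphic differential modules.

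\smallskip
\emph{Overview of results.}---That classification is given here, for arbitrary complex parameters. It covers not only~(\ref{eq:two}) but also the identities
\begin{equation}\label{eq:three}
u(L)=A\,v(R)+B\,v'(R),
\end{equation}
which include the recurrences on degree and order. For equations not solvable by quadratures there is a dichotomy (Theorems \ref{thm:gauss} and~\ref{thm:strict}). Either the transformation is assembled from the classical ones of Kummer and Goursat, or it is a modular correspondence attached to an arithmetic triangle group. The equations solvable by quadratures are treated in Theorem~\ref{thm:liou}.

For Legendre functions the outcome is explicit (Theorems \ref{thm:param} and~\ref{thm:curves}). Maier's one-parameter families are the only ones, there are exactly eleven exotic sets of parameters, and both of his questions are answered.

\smallskip
\emph{Methods.}---The main difficulty is that the monodromy group is usually not discrete, so that the theory of lattices does not apply. Instead, it is shown that if the exponent differences are the angles of a hyperbolic triangle, the derivative term in~(\ref{eq:three}) must vanish. One monodromy group usually yields several such triangles: by Galois conjugation if the exponents are rational, and by $\QQ$-linear maps $\CC\to\RR$ if they are not. Two triangles together produce a rational function that is invariant under every transformation. If there is only one triangle, the group is arithmetic.

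Conjugate triangles appear in \cite{Tak,CW,McM}, and the irrational case of Lemma~\ref{lem:models} is close to McMullen's study of flat families of spherical triangles~\cite{McM}. The dichotomy is modelled on Margulis's commensurator theorem. Invariant differentials of correspondences are studied in~\cite{Kris}, and the counting of zeros in Lemma~\ref{lem:small} is in the tradition of Riemann's proof of the contiguous relations.

\smallskip
\emph{Applications.}---Theorem~\ref{thm:ell} lists all Legendre functions that can be built from complete elliptic integrals and quadratures. For instance, the Fourier coefficients of $(1+x\cos\phi)^\nu$, $\nu\notin\ZZ$, have such a representation only for the values of~$\nu$ found in~\cite{Maier}.

\smallskip
\emph{Structure of paper.}---Section~\ref{sec:norm} fixes notation and quotes two known classifications. Section~\ref{sec:main} states the main results, which are proved in section~\ref{sec:deriv} from the lemmas of section~\ref{sec:aux}. Section~\ref{sec:ell} concerns elliptic integrals, and section~\ref{sec:liou} the equations solvable by quadratures. One exotic identity is written out in section~\ref{sec:cur}.

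\section{Normalizations and monodromy}\label{sec:norm}

For $e=(e_0,e_1,e_\infty)\in\CC^3$, let $H(e)$ denote the equation
\[
u''+Q_e\,u=0,\qquad Q_e=\frac{1-e_0^2}{4x^2}+\frac{1-e_1^2}{4(x-1)^2}+\frac{e_0^2+e_1^2-e_\infty^2-1}{4x(x-1)} .
\]
Its exponent differences at $0,1,\infty$ are $\pm e_0,\pm e_1,\pm e_\infty$. When $e=(1-c,c-a-b,a-b)$, it is solved by $x^{c/2}(1-x)^{(a+b-c+1)/2}\,{}_2F_1(a,b;c;x)$. A \emph{Schwarz map} $s_e$ is a ratio of independent solutions; its Schwarzian derivative is $\{s_e,x\}=2Q_e$. Its monodromy representation is denoted~$\rho_e$, with image $\Gamma_e\subset{\rm PSL}_2(\CC)$. The triple $e$ is \emph{Liouvillian} if $\Gamma_e$ is not Zariski dense, that is, if $H(e)$ is solvable by quadratures.

The local monodromy matrices lie in ${\rm SL}_2(\CC)$ and have traces $-2c_j$, where $c_j=\cos\pi e_j$. They generate a reducible group exactly when
\begin{align}
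D(e)&=c_0^2+c_1^2+c_\infty^2+2c_0c_1c_\infty-1
=4\prod_{\pm,\pm}\cos\tfrac\pi2(e_0\pm e_1\pm e_\infty)\label{eq:D1}\\
&=\bigl[c_\infty+\cos\pi(e_0+e_1)\bigr]\bigl[c_\infty+\cos\pi(e_0-e_1)\bigr]\label{eq:D2}
\end{align}
vanishes. Otherwise none of them is scalar, and the traces determine them up to simultaneous conjugation. Call $e,e'$ \emph{contiguous}, written $e\equiv e'$, if $e_j'=\pm e_j+n_j$ with integers $n_j$ of even sum. This says that the traces agree up to an even number of signs. So if $D(e)\ne0$, then $\rho_e$ and $\rho_{e'}$ are conjugate exactly when $e\equiv e'$.

Suppose $e$ is real. If $D(e)<0$, the monodromy is unitary, since by~(\ref{eq:D2}) the three traces are realized in ${\rm SU}(2)$. If $D(e)>0$, then $e$ is contiguous to a triple with $\sum|e_j|<1$. Indeed, a non-negative representative of least sum has $e_i+e_j\le1$ for $i\ne j$; then three of the factors in~(\ref{eq:D1}) are non-negative, and the fourth is positive only if $\sum e_j<1$. For such a triple, $s_e$ will be chosen to map the upper half-plane onto a geodesic triangle in the hyperbolic plane~$\HH$. All its branches then take values in~$\HH$, and $\Gamma_e\subset{\rm PSL}_2(\RR)$.

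\smallskip
\emph{Links.}---Let $\KK$ be the algebraic closure of $\CC(p)$. Arguments $L,R$ are always non-constant elements of~$\KK$. Any two are meromorphic functions on some compact Riemann surface~$Z$.

\begin{definition*}
The pairs $(e,L)$ and $(f,R)$ are \emph{linked}, written $(e,L)\sim(f,R)$, if for some such $Z$, with finitely many points removed, the monodromy representations of $s_e(L)$ and $s_f(R)$ are conjugate. The link is \emph{strict} if $s_e(L)$ is a M\"obius transform of $s_f(R)$. If $f=e$, then $(L,R)$ is a \emph{self-link} of~$e$.
\end{definition*}

Let $Y_e$ denote a Wronskian matrix of $H(e)$. A link is equivalent to a relation $Y_e(L)=G\,Y_f(R)$ with $G\in{\rm GL}_2(\KK)$, for suitable bases of solutions. For on a cover of degree at most two the linear monodromies are conjugate, and then $G$ is single-valued with moderate growth. Thus a link gives an identity~(\ref{eq:three}) for every solution~$u$, and a strict link gives an identity~(\ref{eq:two}). The converse, starting from a single identity, is in section~\ref{sec:ell}.

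Linking is an equivalence relation, preserved by the automorphisms of $\KK$ over~$\CC$. These act transitively on non-constant elements, so the \emph{number of self-links} of~$e$, meaning the number of $R$ with $(e,L)\sim(e,R)$, does not depend on~$L$. Linked triples have monodromy groups with conjugate subgroups of finite index. If $e$ is non-Liouvillian, any $Z$ carrying $L,R$ may be used in the definition: two representations that agree on a normal subgroup with Zariski dense image are equal, because that image has trivial centralizer.

If $e$ is rational with denominator~$N$ and $k$ is prime to~$2N$, then $ke$ is a \emph{conjugate} of~$e$. An automorphism of $\CC$ raising ${\rm e}^{\pi{\rm i}/N}$ to the $k$th power carries $\rho_e$ to~$\rho_{ke}$, when $D(e)\neq0$. Hence for rational non-Liouvillian triples, with $N$ a common denominator,
\begin{equation}\label{eq:conj}
(e,L)\sim(f,R)\iff(ke,L)\sim(kf,R).
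\end{equation}

\smallskip
\emph{Two known classifications.}---The equation $H(e)$ is the \emph{pull-back} of $H(r)$ by a rational map $\Phi$ if $s_r\circ\Phi$ is a Schwarz map of $H(e)$. In the following, triples are taken up to signs and order. A reordering is effected by a \emph{permutation}, meaning a M\"obius map that permutes $0,1,\infty$.

\begin{theorem}[Vid\=unas \cite{Vid1,Vid2}]\label{thm:vid}
Let $H(e)$ be a pull-back of $H(r)$ of degree $d>1$, where $\Gamma_r$ has no cyclic subgroup of finite index. Then either $r$ is one of $(\frac12,\frac13,\frac16)$, $(\frac12,\frac14,\frac14)$, $(\frac13,\frac13,\frac13)$, or the pull-back is in the following table. The classical maps do not depend on $a,b\in\CC$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{llll}
\hline
&r&e&d\\ \hline\hline
\text{classical}&(\frac12,a,b)&(a,a,2b)&2\\
&(\frac12,\frac13,a)&(\frac12,a,2a),\ (\frac13,a,3a),\ (a,a,4a),\ (2a,2a,2a)&3,4,6,6\\
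&(\frac12,\frac14,a)&(a,a,2a)&4\\
&(\frac13,\frac13,a)&(a,a,a)&3\\ \hline
\text{sporadic}&(\frac12,\frac13,\frac17)&(\frac13,\frac13,\frac17),\ (\frac12,\frac17,\frac17),\ (\frac13,\frac17,\frac27)&8,9,10\\
&&(\frac17,\frac17,\frac27),\ (\frac17,\frac17,\frac17)&18,24\\
&(\frac12,\frac13,\frac18)&(\frac13,\frac18,\frac18),\ (\frac14,\frac18,\frac18)&10,12\\
&(\frac12,\frac13,\frac19)&(\frac19,\frac19,\frac19)&12\\
&(\frac12,\frac14,\frac15)&(\frac14,\frac14,\frac15)&6\\ \hline
\end{array}
\]
\end{theorem}

\begin{theorem}[Takeuchi \cite{Tak}]\label{thm:tak}
{\rm(a)} A Fuchsian group of finite covolume is arithmetic if and only if its traces are integers of a number field, and every embedding of that field which moves some squared trace maps the set of traces to a bounded set.

{\rm(b)} The arithmetic triangle groups are the triangle subgroups of the following $26$ groups. Semicolons separate the $19$ commensurability classes.
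\begin{gather*}
(2,3,\infty),(2,4,\infty),(2,6,\infty);\quad(2,3,8),(2,6,8);\quad(2,4,5),(2,4,10);\\
(2,3,7),(2,3,14),(2,4,7);\quad(2,3,9),(2,3,18);\\
(2,3,10);\ (2,3,11);\ (2,3,12);\ (2,3,16);\ (2,3,24);\ (2,3,30);\ (2,4,6);\\
(2,4,12);\ (2,4,18);\ (2,5,6);\ (2,5,8);\ (2,5,20);\ (2,5,30);\ (3,4,6).
\end{gather*}
\end{theorem}

\section{Main results}\label{sec:main}

\subsection{Gauss functions}

\begin{definition*}
The finite set $\cA$ consists of the triples $(1/l,1/m,1/n)$, for the $26$ signatures $(l,m,n)$ above, together with their pull-backs in the table of Theorem~\ref{thm:vid}, with any signs and order. It is divided into the same $19$ classes, and each member has $\sum|e_j|<1$. A triple is \emph{arithmetic} if it is contiguous to a conjugate of a member of~$\cA$.

For $e,f\in\cA$, a \emph{modular correspondence} is a pair $(L,R)$ with $s_e(L)=g\,s_f(R)$, where $g\in{\rm PSL}_2(\RR)$ makes $g\Gamma_fg^{-1}$ commensurable with~$\Gamma_e$.
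\end{definition*}

Such $g$ exist exactly when $e,f$ are in the same class. Each $g$ gives an algebraic relation between $L$ and~$R$, since automorphic functions of commensurable groups are algebraically dependent. An arithmetic group has infinite index in its commensurator. So by~(\ref{eq:conj}), every arithmetic triple has infinitely many self-links.

\begin{definition*}
A \emph{classical reduction} of a non-Liouvillian $e$ is a pair $(r,\Phi)$, with $\Phi$ a permutation or a classical map for~$r$, that pulls $H(r)$ back to some $H(e')$ with $e'\equiv e$. A \emph{root} $(e^\flat,\Phi_e)$ is a classical reduction of greatest degree.
\end{definition*}

\begin{theorem}\label{thm:gauss}
Let $e,f\in\CC^3$, with $e$ non-Liouvillian.

{\rm(a)} If $e$ is not arithmetic, then $(e,L)\sim(f,R)$ if and only if $f$ is neither Liouvillian nor arithmetic and, after a permutation of one root,
\[
e^\flat\equiv f^\flat,\qquad\Phi_e(L)=\Phi_f(R).
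\]
In particular, the $L$--$R$ curve has degree at most $6$ in each variable.

{\rm(b)} If $e$ is arithmetic, then $(e,L)\sim(f,R)$ if and only if $e,f$ are contiguous to conjugates $ke',kf'$, with the same~$k$, of two triples $e',f'$ in one class of~$\cA$, and $(L,R)$ is a modular correspondence for $e',f'$.
\end{theorem}

The identities with no derivative term are described by the next theorem.

\begin{theorem}\label{thm:strict}
Let $e$ be non-Liouvillian. Then $(e,L)$ and $(f,R)$ are strictly linked if and only if one of the following holds.

{\rm(i)} $H(e)$ and $H(f)$ are pull-backs of one equation $H(r)$, by maps $\Phi,\Psi$ each of which is a permutation, classical or sporadic, and $\Phi(L)=\Psi(R)$.

{\rm(ii)} $e,f\in\cA$, and $(L,R)$ is a modular correspondence.
\end{theorem}

\subsection{Legendre functions}

Put $\alpha=\nu+\frac12$ and $\beta=\mu$. Up to an algebraic factor, (\ref{eq:leg}) is obtained from $H(\frac12,\beta,\alpha)$ by setting $x=z^2$. Links between Legendre equations are defined accordingly. Because of the entry~$\frac12$, contiguity imposes no parity condition. So in this subsection, \emph{$\alpha$ and $\beta$ are each taken up to sign and modulo~$\ZZ$}. Whipple's formula interchanges them, and $\{\alpha,\beta\}$ denotes the unordered pair.

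By the Schwarz--Kimura list~\cite{Kimura}, a pair is Liouvillian exactly when one of $\alpha,\beta,\alpha\pm\beta$ lies in $\ZZ+\frac12$, or it is one of $\{\frac13,\frac13\}$, $\{\frac13,\frac14\}$, $\{\frac13,\frac15\}$, $\{\frac13,\frac25\}$, $\{\frac15,\frac25\}$. For $t\in\CC$, define the sets of pairs
\[
\mathsf A_t=\bigl\{\{\tfrac14,t\},\{t,t\}\bigr\},\qquad
\mathsf B_t=\bigl\{\{\tfrac13,t\},\{t,2t\}\bigr\}.
\]
The members of $\cA$ with an entry $\frac12$, read off from the two lists above, give the pairs
\begin{equation}\label{eq:pairs}
\begin{gathered}
\mathsf A_{1/n}\ \ (n=5,6,7,8,10,12,18,\infty),\qquad
\mathsf B_{1/n}\ \ (n=7,\dots,12,14,16,18,24,30,\infty),\\
\{\tfrac16,0\},\ \{\tfrac16,\tfrac18\},\ \{\tfrac15,\tfrac16\},\ \{\tfrac15,\tfrac18\},\ \{\tfrac15,\tfrac1{20}\},\ \{\tfrac15,\tfrac1{30}\}.
\end{gathered}
\end{equation}
The arithmetic pairs are the multiples of these by integers prime to their denominators. There are $118$ of them.

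\begin{theorem}\label{thm:param}
Two distinct non-Liouvillian pairs are linked, for some arguments $L,R$, if and only if both lie in one set $\mathsf A_t$, in one set $\mathsf B_t$, or in one of the following eleven exotic sets.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
\hline
\text{Set}&t&\text{Class of}\\ \hline\hline
\mathsf A_t\cup\mathsf B_t\cup\{\{\frac16,t\}\}&0&(2,3,\infty)\\
\mathsf A_t\cup\mathsf B_t\cup\{\{\frac16,t\}\}&\frac18,\ \frac38&(2,3,8)\\
\mathsf A_t\cup\mathsf A_{2t}&\frac1{10},\ \frac3{10}&(2,4,5)\\
\mathsf B_t\cup\mathsf B_{2t}\cup\mathsf A_{2t}&\frac1{14},\ \frac3{14},\ \frac5{14}&(2,3,7)\\
\mathsf B_t\cup\mathsf B_{2t}&\frac1{18},\ \frac5{18},\ \frac7{18}&(2,3,9)\\ \hline
\end{array}
\]
\end{theorem}

\begin{corollary}
A non-Liouvillian Legendre equation of degree $-1/3$ is linked to one with a different pair if and only if $\pm\mu\in\ZZ+\{0,\frac1{12},\frac18,\frac16,\frac14,\frac38,\frac5{12}\}$.
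\end{corollary}

\begin{theorem}\label{thm:curves}
Let $\{\alpha,\beta\}$ be neither Liouvillian nor arithmetic. The Legendre equation with parameters $(\alpha,\beta)$ and argument $L$ is linked to the one with parameters $(\alpha',\beta')$ and argument $R$ if and only if, for some $\kappa,t$, both parameter pairs occur in the following table and the corresponding functions satisfy $J_{\alpha,\beta}(L)=J_{\alpha',\beta'}(R)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{llll}
\hline
\kappa&(\alpha,\beta)&J_{\alpha,\beta}(z)&\text{Curve in \cite{Maier}}\\ \hline\hline
\text{any}&(\kappa,t)&z^2&\\
\text{any}&(t,\kappa)&z^2/(z^2-1)&\mathcal W_2\ \text{(Whipple)}\\
1/4&(t,t)&(2-z^2)^2/z^4&\mathcal C_4\\
1/3&(2t,t)&z^2(8z^2-9)^2/(4z^2-3)^3&\mathcal C_6\\
1/3&(t,2t)&z^2(z^2-9)^2/(z^2+3)^3&\mathcal C_6'\\ \hline
\end{array}
\]
\end{theorem}

\begin{remark*}
Each named curve is a component of $L^2=J_{\alpha,\beta}(R)$. So these four curves, with $z\mapsto-z$ and the recurrences, generate all transformations at such parameters. The corollary shows that the signature-$3$ identities of~\cite{Maier} do not extend to a free order. The exotic identity found there lies in the third row of Theorem~\ref{thm:param}, with $t=\frac1{10}$; the same class yields identities in~\cite{TY}.
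\end{remark*}

\section{Auxiliary results}\label{sec:aux}

A \emph{retraction} is a $\QQ$-linear map $\varphi\colon\CC\to\RR$ with $\varphi(1)=1$. A triple is \emph{$\varphi$-small} if $\sum|\varphi(e_j)|<1$. For a rational triple this does not depend on~$\varphi$.

\begin{lemma}\label{lem:small}
If $e$ and $f$ are $\varphi$-small for the same~$\varphi$, every link $(e,L)\sim(f,R)$ is strict.
\end{lemma}

\begin{proof}
Let $s,t$ be M\"obius transforms of $s_e(L),s_f(R)$ having equal monodromy, and suppose $s\ne t$. The non-zero quadratic differential
\[
\omega=\frac{ds\,dt}{(s-t)^2}
\]
is unchanged when one M\"obius map is applied to both $s$ and~$t$, so it is single-valued.

Let $P\in Z$, with local coordinate~$w$, and let $L$ have multiplicity $m$ at~$P$. Put $a_P=me_j$ if $L(P)=j\in\{0,1,\infty\}$, and $a_P=m$ otherwise. The only integer entry that a $\varphi$-small triple can have is~$0$. Hence $s$ is a M\"obius transform of $w^{a_P}\times(\text{unit})$ if $a_P\ne0$, and of $\log w+(\text{holomorphic})$ if $a_P=0$. Define $b_P$ in the same way from $f,R$. The claim is that $\omega$ is meromorphic at~$P$, with
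\begin{equation}\label{eq:ord}
{\rm ord}_P\,\omega\le|\varphi(a_P)|+|\varphi(b_P)|-2 .
\end{equation}
There are three cases, according to the common local monodromy.

If it is trivial, $s$ and $t$ are meromorphic, of local degrees $|a_P|$ and $|b_P|$. Both may be assumed finite at~$P$, and (\ref{eq:ord}) follows.

If it is parabolic, then $a_P=b_P=0$. One may assume that $s-\log w$ and $t-\log w$ are holomorphic, and then ${\rm ord}_P\,\omega\le-2$.

Otherwise one may place its fixed points at $0,\infty$. Then $s=w^aU$ and $t=w^bV$, with units $U,V$, where $a=\pm a_P$, $b=\pm b_P$ and $n=a-b\in\ZZ$. So $\omega$ is a unit times $w^{n-2}(w^nU-V)^{-2}dw^2$, and has order at most $|n|-2$. Since $n=\varphi(a)-\varphi(b)$, (\ref{eq:ord}) holds again.

If $Z$ has genus~$g$, the Riemann--Hurwitz formula gives
\[
\sum_P\bigl(|\varphi(a_P)|-1\bigr)=2g-2+\deg L\cdot\Bigl(\sum_j|\varphi(e_j)|-1\Bigr)<2g-2,
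\]
and likewise for~$b_P$. By~(\ref{eq:ord}) the divisor of $\omega$ has degree less than $4g-4$, which is impossible.
\end{proof}

If $q=Q_e-Q_{e'}\ne0$, put $\tau=\int\!\sqrt q\,dx$ and define the rational function
\[
I_{e,e'}=\{s_e,\tau\}=\bigl(2Q_e-\{\tau,x\}\bigr)/q .
\]

\begin{lemma}\label{lem:inv}
Let $(L,R)$ be a strict link both for $e,f$ and for $e',f'$, with $Q_e\ne Q_{e'}$. Then $Q_f\ne Q_{f'}$ and $I_{e,e'}(L)=I_{f,f'}(R)$. The function $I_{e,e'}$ is non-constant, unless $\Gamma_e$ preserves a pair of points or is conjugate to a group of maps $s\mapsto\pm s+b$.
\end{lemma}

\begin{proof}
Strictness means that $2Q_e(L)L'^2+\{L,p\}=2Q_f(R)R'^2+\{R,p\}$. Subtracting the same equation for $e',f'$ gives
\[
(Q_e-Q_{e'})(L)\,dL^2=(Q_f-Q_{f'})(R)\,dR^2 .
\]
So the coordinates $\tau$ on the two sides agree up to sign and translation. The Schwarzian derivatives of $s_e(L)$ and $s_f(R)$ with respect to them are therefore equal. If $I_{e,e'}$ is constant, $s_e$ is a M\"obius transform of ${\rm e}^{c\tau}$ or of~$\tau$. Analytic continuation replaces $\tau$ by $\pm\tau+b$, and this gives the two exceptions.
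\end{proof}

\begin{lemma}\label{lem:desc}
Let $\Gamma_e$ be non-abelian.

{\rm(a)} If $\Phi\in\CC(x)$ is non-constant and $\{s_e,\Phi\}\in\CC(\Phi)$, then after a M\"obius change of~$\Phi$, the equation $H(e)$ is the pull-back by $\Phi$ of some $H(r)$.

{\rm(b)} If $e$ has finitely many self-links, all strict, then $H(e)$ is the pull-back of some $H(r)$ by a map $\Phi$ such that
\begin{equation}\label{eq:fib}
(e,L)\sim(e,R)\iff\Phi(L)=\Phi(R).
\end{equation}
\end{lemma}

\begin{proof}
(a) Write $\{s_e,\Phi\}=2Q(\Phi)$. The equation $u''+Qu=0$ is Fuchsian, since its pull-back is. Let it have $m$ singular points, and let $d=\deg\Phi$. Its monodromy is non-abelian, so $m\ge3$. By the Riemann--Hurwitz formula, at least $(m-2)d+2$ points lie above the singular points. Each of them other than $0,1,\infty$ is an ordinary point of $H(e)$, and so is ramified. Hence $(m-2)d+2\le(md+3)/2$, which forces $m=3$.

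(b) Let $F_x(T)=\prod(T-R)$, the product being over all $R$ with $(e,x)\sim(e,R)$. By Galois invariance its coefficients lie in $\CC(x)$. They are not all constant, since $x$ is a zero, and by L\"uroth's theorem they generate a field $\CC(\Phi)$. For every~$L$, the zeros of $F_L$ form the equivalence class of~$L$. So $(e,L)\sim(e,R)$ is equivalent to $F_L=F_R$, which proves~(\ref{eq:fib}). By strictness, the rational function $\{s_e,\Phi\}$ takes the same value at all conjugates of $x$ over $\CC(\Phi)$. It therefore lies in $\CC(\Phi)$, and (a) applies.
\end{proof}

A \emph{small model} of a non-Liouvillian $e$ is a triple that is $\varphi$-small for some~$\varphi$, and is contiguous to $e$ or, if $e$ is rational, to a conjugate of~$e$. By~(\ref{eq:conj}), it has the same self-links as~$e$.

\begin{lemma}\label{lem:models}
A triple that is neither Liouvillian nor arithmetic has two small models $e',e''$ with $Q_{e'}\ne Q_{e''}$.
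\end{lemma}

\begin{proof}
\emph{Irrational case.}---Write $e=v_0+\sum_{i\ge1}\theta_iv_i$, with $v_i\in\QQ^3$ and with $1,\theta_1,\theta_2,\dots$ linearly independent over~$\QQ$. As $\varphi$ varies, $\varphi(e)$ fills the real affine space $V=v_0+\sum\RR v_i$. The entire function $D$ does not vanish identically on~$V$, since $D(e)\ne0$. Choose a line in~$V$, with direction $v\in2\ZZ^3$, on which $D\not\equiv0$ and on which the $j$th coordinate varies whenever $e_j\notin\QQ$. On this line $D$ is periodic. It will be shown to take a positive value, for which it suffices that its mean be non-negative. Call the coordinates $a,b,c$, in a convenient order, and note that
\[
D=\cos^2\pi a+\cos^2\pi b+\cos^2\pi c-1+\tfrac12\sum_{\pm,\pm}\cos\pi(a\pm b\pm c).
\]

If all three vary, at most one of the four sums $a\pm b\pm c$ is constant. The mean is then at least $\frac32-1-\frac12=0$.

If only $a,b$ vary and neither of $a\pm b$ is constant, the mean is $\cos^2\pi c\ge0$. If one of $a\pm b$ is constant, then by~(\ref{eq:D2}), $D$ is a non-zero multiple of $\cos\pi c+\cos\pi(a\mp b)$. This changes sign unless $\cos\pi c=\pm1$, and in that case $D=(\cos\pi a\pm\cos\pi b)^2\ge0$.

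If only $a$ varies, the values of $D$ at $a=0,1$ are $(\cos\pi b\pm\cos\pi c)^2$. If both vanished, two entries of $e$ would lie in $\ZZ+\frac12$. Then $\Gamma_e$ would be generated by two involutions, and $e$ would be Liouvillian.

So $D(\varphi(e))>0$ for some~$\varphi$. Since $\varphi$ commutes with sign changes and integer shifts, some $e'\equiv e$ is $\varphi$-small. Replace $e$ by~$e'$, changing the signs in $v$ to match. For every $n\in\ZZ$ there is a retraction $\varphi_n$ with $\varphi_n(e)=\varphi(e)-nv$. Then $e+nv$ is $\varphi_n$-small and contiguous to~$e$, and $Q_{e+nv}\ne Q_e$ for large~$n$.

\smallskip
\emph{Rational case.}---The traces of the monodromy matrices are polynomials over $\ZZ$ in the numbers~$2c_j$, so they are integers of a fixed number field. Only finitely many such integers have all their conjugates below a given bound. A Zariski dense group has infinitely many traces, so some conjugate of $e$ is not unitary. Hence a small model $e'$ exists.

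Suppose that all small models have the same~$Q$. Then each conjugate of $e'$ is either unitary or contiguous to~$e'$. Put $\Gamma=\Gamma_{e'}\subset{\rm PSL}_2(\RR)$. For $\gamma\in\Gamma$, each Galois conjugate of ${\rm tr}^2\gamma$ either equals ${\rm tr}^2\gamma$ or lies in $[0,4]$. So the squared traces form a discrete set, and $\Gamma$ is not dense in ${\rm PSL}_2(\RR)$. By Zariski density, the Lie algebra of its closure is an ideal. Hence $\Gamma$ is discrete.

The map $s_{e'}$ now induces a non-constant holomorphic map $\Phi$ from the thrice-punctured sphere to the Riemann surface $X$ obtained by adding the cusps to $\Gamma\backslash\HH$. It extends over each puncture, which goes to the image of a vertex of the Schwarz triangle; this is a cusp if $e'_j=0$. So $X$ is a sphere, and $\Gamma$ has finite covolume. The Schwarzian derivative of the inverse of $\HH\to X$ is a function on~$X$, so $\{s_{e'},\Phi\}\in\CC(\Phi)$. By Lemma~\ref{lem:desc}(a), $\Gamma$ is a triangle group. It is arithmetic by Theorem~\ref{thm:tak}(a), and so lies in one of the $26$ groups. Thus $H(e')$ is a pull-back of the equation of that group, and $e'\in\cA$ by Theorem~\ref{thm:vid}. This contradicts the assumption that $e$ is not arithmetic.
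\end{proof}

\section{Derivation of main results}\label{sec:deriv}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}(a)]
The `if' part holds because $(e,L)\sim(e^\flat,\Phi_e(L))$. For the converse, it is first shown that (\ref{eq:fib}) holds with $\Phi=\Phi_e$.

Take $e',e''$ from Lemma~\ref{lem:models}. By Lemma~\ref{lem:small}, every self-link $(L,R)$ of $e$ is a strict self-link of both. By Lemma~\ref{lem:inv} it satisfies $I_{e',e''}(L)=I_{e',e''}(R)$, so there are finitely many. By Lemma~\ref{lem:desc}(b), $H(e')$ is the pull-back of some $H(r)$ by a map $\Phi$ satisfying~(\ref{eq:fib}). This map is not sporadic, since $e'\notin\cA$. So it is a permutation or classical.

If $e$ is irrational, then $e'\equiv e$, and $(r,\Phi)$ is a classical reduction of~$e$. If $e$ is rational, so is~$r$, and $\rho_e$ is the pull-back by $\Phi$ of $\rho_{kr}$ for some conjugate~$kr$. Multiplication by $k$ preserves each fixed entry $\frac12,\frac13,\frac14$ of~$r$, up to sign and modulo~$\ZZ$. The parity can be corrected by adding $1$ to a free entry. So $kr\equiv r'$ for some $r'$ in the same classical family, and $(r',\Phi)$ is a classical reduction of~$e$.

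The fibres of any classical reduction consist of linked points, and hence lie in fibres of~$\Phi$. So a reduction of greatest degree has the same fibres as~$\Phi$, and $\Phi_e$ satisfies~(\ref{eq:fib}). It follows that $(e^\flat,y)\sim(e^\flat,y')$ only if $y=y'$, since $y,y'$ can be written as values of $\Phi_e$ on~$\KK$.

Now let $(e,L)\sim(f,R)$, so that $f$ is non-Liouvillian, and put $y=\Phi_e(L)$. Any conjugate $y'$ of $y$ over $\CC(R)$ satisfies $(e^\flat,y')\sim(f,R)\sim(e^\flat,y)$, and so equals~$y$. Hence $y=\Psi(R)$ for a rational map~$\Psi$. Applying automorphisms of~$\KK$ gives $(f,R')\sim(e^\flat,\Psi(R'))$ for every~$R'$. So the self-links of $f$ are the solutions of $\Psi(R)=\Psi(R')$. They are finite in number, so $f$ is not arithmetic, and $\Psi=M\circ\Phi_f$ for a M\"obius map~$M$. Thus $\rho_{f^\flat}$ is the pull-back of $\rho_{e^\flat}$ by~$M$. All local monodromies are non-trivial, so $M$ is a permutation, and after it is applied $e^\flat\equiv f^\flat$.
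\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}(b)]
The `if' part follows from~(\ref{eq:conj}). Conversely, $f$ is arithmetic by part~(a). Choose $l$, prime to $2$ and to all denominators, with $le\equiv e'\in\cA$. Then $lf$ is linked to~$e'$, so it is not unitary, and it is contiguous to a small model $f'$ of~$f$. Since $f$ has infinitely many self-links, Lemmas \ref{lem:small} and~\ref{lem:inv} show that all its small models have the same~$Q$. One of them lies in~$\cA$, so $f'\in\cA$.

By Lemma~\ref{lem:small}, $s_{e'}(L)=g\,s_{f'}(R)$ for a M\"obius map~$g$. The values of all branches of either Schwarz map, continued along~$Z$, form a dense subset of~$\HH$, because $Z$ maps onto the compactified quotient by the monodromy group. So $g\in{\rm PSL}_2(\RR)$. The common monodromy group has finite index in both $\Gamma_{e'}$ and $g\Gamma_{f'}g^{-1}$. Hence $(L,R)$ is a modular correspondence. For $k$ one takes an inverse of $l$ modulo twice the common denominator.
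\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Each of (i) and (ii) gives a strict link. Conversely, suppose first that $\CC(L)\cap\CC(R)\ne\CC$. By L\"uroth's theorem the intersection is $\CC(y)$, where $y=\Phi(L)=\Psi(R)$. The function $\{s_e(L),y\}=\{s_f(R),y\}$ lies in both fields, hence in $\CC(y)$. Lemma~\ref{lem:desc}(a) and Theorem~\ref{thm:vid} then give~(i).

Suppose instead that $\CC(L)\cap\CC(R)=\CC$. By Theorem~\ref{thm:gauss}, $e$ is arithmetic and $(L,R)$ is a modular correspondence for some $e',f'\in\cA$. If $Q_e\ne Q_{e'}$, Lemma~\ref{lem:inv} yields a non-constant element of the intersection. So $Q_e=Q_{e'}$, and likewise $Q_f=Q_{f'}$, which is~(ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:param} and~\ref{thm:curves}]
Regard each $J_{\alpha,\beta}$ as a function of $x=z^2$. In the last three rows, $1-J_{\alpha,\beta}$ equals
\[
4(x-1)/x^2,\qquad27(x-1)/(4x-3)^3,\qquad27(x-1)^2/(x+3)^3 .
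\]
The ramification shows that in every row, $J_{\alpha,\beta}$ pulls $H(\frac12,t,\kappa)$ back to $H(\frac12,\beta,\alpha)$. This proves the `if' part of Theorem~\ref{thm:curves}, and links the members of $\mathsf A_t$ and those of~$\mathsf B_t$.

Let $e=(\frac12,\beta,\alpha)$ be neither Liouvillian nor arithmetic. Exactly one of its entries lies in $\ZZ+\frac12$. Consider the classical pull-backs that could be contiguous to it. The types $(2a,2a,2a)$ and $(a,a,a)$ are excluded at once. Up to sign and modulo~$\ZZ$, type $(\frac13,a,3a)$ requires $a=\frac12$ or~$\frac16$, and the quartic type $(a,a,2a)$ requires $a=\frac14$; these cases are Liouvillian. The sextic type $(a,a,4a)$ requires $a=\frac18$ or~$\frac38$, which is arithmetic. There remain the quadratic type with $b=\frac14$, and the cubic type $(\frac12,a,2a)$.

Hence the root is given by one of the last three rows if the pair is $\{t,t\}$ or $\{t,2t\}$, and by either of the first two rows otherwise. A root pair determines $\kappa\in\{\frac13,\frac14\}$ when it has such an entry, since a pair with two such entries is Liouvillian. Theorem~\ref{thm:gauss}(a) now gives Theorem~\ref{thm:curves}, and Theorem~\ref{thm:param} for non-arithmetic pairs.

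For arithmetic pairs, sort~(\ref{eq:pairs}) into the classes of Theorem~\ref{thm:tak}(b). The first five classes give the five rows of Theorem~\ref{thm:param}, each with the first listed value of~$t$. Their conjugates give the other values. Every other class gives one set $\mathsf A_t$, one set $\mathsf B_t$, or at most one pair. Theorem~\ref{thm:gauss}(b) completes the proof. The corollary is the case $\alpha=\frac16$.
\end{proof}

\section{Elliptic integral representations}\label{sec:ell}

Functions are now regarded as meromorphic germs at a common point. A \emph{Liouvillian extension} of a differential field is obtained by finitely many adjunctions of algebraic elements, integrals, and exponentials of integrals. The following lemma is the Goursat--Kolchin--Ribet criterion; see \cite[\S\,1.8]{Katz} and \cite[Lemma~2.2]{Shem}. With Theorem~\ref{thm:gauss}, it determines all algebraic relations among solutions of non-Liouvillian equations $H(e)$ with algebraic arguments.

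\begin{lemma}\label{lem:gkr}
Let $(e^{(i)},L_i)$, $1\le i\le n$, be non-Liouvillian and pairwise unlinked, and put $Y_i=Y_{e^{(i)}}(L_i)$. All relations over $\KK$ among the entries of the $Y_i$ follow from the constancy of their determinants. Moreover, the $n$th equation has differential Galois group ${\rm SL}_2$ over every Liouvillian extension of $\KK(Y_1,\dots,Y_{n-1})$.
\end{lemma}

\begin{proof}
By Schlesinger's theorem, the joint Galois group over $\KK$ is the identity component of the Zariski closure of the joint monodromy group. Its Lie algebra maps onto each factor $\mathfrak{sl}_2$. If it were a proper subalgebra of $\mathfrak{sl}_2^n$, its projection to some two factors would be the graph of an automorphism. Every automorphism is inner, so those two pairs would be linked. The group is therefore ${\rm SL}_2^n$, and the transcendence degree is~$3n$. Each step of a Liouvillian extension replaces the group of the $n$th equation by a closed subgroup of finite index, or by a normal subgroup with abelian quotient. The group ${\rm SL}_2$ has no proper subgroup of either kind.
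\end{proof}

In particular, let $u\ne0$ solve a non-Liouvillian equation. A single identity~(\ref{eq:three}), with $A,B$ in a Liouvillian extension of~$\KK$, then forces a link. If $B=0$ and $A'/A\in\KK$, the link is strict. For $u(L)$ then satisfies two monic second-order equations over~$\KK$, and they coincide because it satisfies none of first order.

\begin{theorem}\label{thm:ell}
Let $\nu,\mu\in\CC$. The solutions of~{\rm(\ref{eq:leg})} lie in a Liouvillian extension of a field generated over $\KK$ by complete elliptic integrals $K({\rm m}_i),E({\rm m}_i)$, with arguments ${\rm m}_i$ algebraic in~$z$, if and only if one of the following holds:
\begin{enumerate}
\item[\rm(i)] the equation is Liouvillian;
\item[\rm(ii)] $\mu\in\ZZ$ and $\nu\in\ZZ\pm1/r$, with $r=2,3,4$ or $6$;
\item[\rm(iii)] $\nu\in\ZZ+\frac12$ and $\mu\in\ZZ\pm1/r$, with $r=3,4$ or $6$.
\end{enumerate}
In all other cases, no non-zero solution lies in such an extension.
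\end{theorem}

\begin{proof}
The function $\sqrt{x(1-x)}\,K(x)$ solves $H(0,0,0)$, and $K,E$ span the same space over $\CC(x)$ as $K,dK/dx$. By Theorem~\ref{thm:param}, the pairs linked to $(0,0,0)$ are $\{0,0\}$, $\{0,\frac13\}$, $\{0,\frac14\}$ and $\{0,\frac16\}$. These are cases (ii) and~(iii), and the link supplies the representation.

In any other non-Liouvillian case, the equation is linked to none of the pairs $((0,0,0),{\rm m}_i)$. Linked pairs generate the same field over~$\KK$, so these pairs may be assumed mutually unlinked. By Lemma~\ref{lem:gkr} the Galois group over the extension is ${\rm SL}_2$, which fixes no non-zero solution.
\end{proof}

\begin{remark*}
The sufficiency of (ii) is \cite[Theorem~6.1]{Maier}, and that of (iii) follows from it by Whipple's formula. The new part is the necessity.
\end{remark*}

\section{Liouvillian equations}\label{sec:liou}

The links between Liouvillian equations can be found by the same method. (Which of them are strict is not examined here, nor are relations among three or more Liouvillian functions.) There are three types of equation.

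The \emph{finite type} has $\Gamma_e$ finite.

The \emph{cyclic type} has $\Gamma_e$ infinite, with one local monodromy trivial or two of them involutions. In the second case, pass to the double cover branched at those two points. In either case one obtains a sphere with a coordinate $h=h_e(x)$, on which the local monodromy is trivial except at $h=0,\infty$. A loop of winding number $n$ about $h=0$ acts by $T_e^n$. Here $T_e$ is either parabolic, or has multiplier ${\rm e}^{2\pi{\rm i}\theta_e}$ with $\theta_e\notin\QQ$.

The \emph{beta type} comprises the rest. If a pair of points is preserved but not fixed by~$\Gamma_e$, two local monodromies interchange them and are involutions. So in the beta type $\Gamma_e$ fixes a point, say $s=\infty$. Then $ds=x^{a_0-1}(1-x)^{a_1-1}F(x)^{-2}dx$, with $F$ a polynomial not vanishing at $0$ or~$1$, and the exponents $a_j=\pm e_j$ satisfy
\begin{equation}\label{eq:sum}
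a_0+a_1+a_\infty=1+2\deg F .
\end{equation}
No $a_j$ is a positive integer, since no local monodromy is trivial. So at most one $a_j$ is an integer, and at most one lies in $\ZZ+\frac12$. There is no second fixed point, since it would give~(\ref{eq:sum}) for $-a$ as well. Hence $\Gamma_e$ is a non-abelian group of affine maps, whose multipliers ${\rm e}^{2\pi{\rm i}a_j}$ are not all $\pm1$. These multipliers determine $\rho_e$ up to conjugacy, so the equation may be labelled by $a\in(\CC/\ZZ)^3$. It is called \emph{elliptic} if, up to order, $a$ is plus or minus one of
\begin{equation}\label{eq:four}
(\tfrac12,\tfrac14,\tfrac14),\quad(\tfrac12,\tfrac13,\tfrac16),\quad(\tfrac13,\tfrac13,\tfrac13),\quad(\tfrac16,\tfrac16,\tfrac23).
\end{equation}
For these four triples $s_a=\int x^{a_0-1}(1-x)^{a_1-1}dx$ is, after an algebraic substitution, an elliptic integral of the first kind. Denote its period lattice by~$\Lambda_a$.

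\begin{theorem}\label{thm:liou}
Liouvillian equations of different types are not linked. Within each type the links are as follows.

{\rm(a)} Any two pairs of finite type are linked.

{\rm(b)} In the cyclic type, $(e,L)\sim(f,R)$ if and only if $h_f(R)/h_e(L)^c$ is constant for some $c\in\QQ^\times$, and either $T_e,T_f$ are both parabolic, or neither is and one of $\theta_e\pm c\,\theta_f$ is rational.

{\rm(c)} Elliptic equations are linked only to elliptic ones. If $a,a'$ are among the triples~{\rm(\ref{eq:four})}, in any order, then $a$ and $-a'$ are never linked. The links of $a$ with~$a'$, and also those of $-a$ with~$-a'$, are the solutions of $s_a(L)=c\,s_{a'}(R)+d$ with $c\Lambda_{a'}$ commensurable with~$\Lambda_a$.

{\rm(d)} The links between non-elliptic equations of beta type are generated by permutations and by $\bigl((b,b,-2b),L\bigr)\sim\bigl((b,\frac12,\frac12-b),4L(1-L)\bigr)$.
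\end{theorem}

\begin{proof}
The groups of the three types are finite, infinite and virtually cyclic, and not virtually cyclic, respectively. This proves the first statement, and (a) is immediate.

(b) Let $n,n'$ be the winding numbers of $h_e(L),h_f(R)$ along loops in the punctured surface. If there is a link, they have the same kernel, so $n'=cn$ with $c\in\QQ^\times$. This is equivalent to the constancy of $h_f(R)/h_e(L)^c$, as one sees by comparing divisors. Given this, two parabolic representations are conjugate. Two diagonal ones become conjugate on a finite cover exactly when one of the characters $\exp2\pi{\rm i}(\theta_e\pm c\,\theta_f)n$ has finite order.

For (c) and (d), call a lift $a\in\CC^3$ of a label \emph{$\varphi$-flat} if $\sum a_j=1$ and each entry satisfies $\varphi(a_j)>0$ or $a_j=0$. Then $H(a)$ has that label, and Schwarz map $s_a=\int x^{a_0-1}(1-x)^{a_1-1}dx$.

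\emph{Links between $\varphi$-flat triples are strict.} Let $s=s_a(L)$ and $t=c\,s_{a'}(R)+d$ have equal monodromy; the conjugating map is affine because it must fix~$\infty$. Then $u=s-t$ has multiplicative monodromy. It is holomorphic wherever the local multiplier is~$1$, since logarithms cancel. If the multipliers have finite order, $u$ is holomorphic on a compact cover, and so is constant. Otherwise there are points with multiplier other than~$1$. If $u\ne0$, then at each of these $u=w^b\times(\text{unit})$ with $\varphi(b)>0$. The residues of $du/u$ could then not sum to zero. So $u$ is constant in all cases.

This gives the links of $a$ with $a'$ in~(c). The lattices must be commensurable, and conversely elliptic functions with commensurable lattices are algebraically dependent. Complex conjugation of the monodromy gives the links of $-a$ with~$-a'$. A link of $a$ with $-a'$ would make a non-zero holomorphic differential on a compact surface cohomologous to an antiholomorphic one, which is impossible. Note that elliptic equations have infinitely many self-links, since $d$ is arbitrary.

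\emph{A non-elliptic label has two flat models with different~$Q$}, that is, flat lifts of the label or of its Galois conjugates. Suppose $a$ is rational, with denominator $N\ge3$, and let $k$ be prime to~$N$. The fractional parts of the entries sum to $1$ for at least one of $\pm ka$, and for both if an entry is zero. This gives two models unless $N=3,4,6$ and no entry is zero, which is the elliptic case. If $a$ is irrational, at least two entries are. Along a line chosen as in Lemma~\ref{lem:models}, with no condition on~$D$, the sum of the fractional parts of the $\varphi(a_j)$ is almost everywhere $1$ or~$2$, and has mean less than~$2$. A general point where it is $1$ gives a flat model. Translation by multiples of $v$ gives others.

The proof of Theorem~\ref{thm:gauss}(a) now applies. By Lemma~\ref{lem:inv} there are finitely many self-links, and by Lemma~\ref{lem:desc}(b) they are the fibres of a pull-back $\Phi$ of a flat model from some $H(r)$. As before, every equation linked to a non-elliptic one has finitely many self-links, which completes~(c). The triple $r$ is of beta type and not elliptic. If $\deg\Phi>2$, then by Theorem~\ref{thm:vid} two of its entries are $\frac12,\frac13$, or $\frac12,\frac14$, or $\frac13,\frac13$. By~(\ref{eq:sum}) the third exponent is then positive, hence not an integer, and $r$ is elliptic. So $\deg\Phi\le2$.

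Linked affine representations have equal multipliers already on~$Z$, as these can be read from the action by conjugation on the translations in a normal subgroup of finite index. So a link given by a M\"obius map is a permutation matching the labels. Thus $\deg\Phi=2$ exactly when two entries of the label are equal, and $\Phi$ is then the map displayed in~(d). After this map has been applied on either side where possible, only trivial self-links remain. The last step of the proof of Theorem~\ref{thm:gauss}(a) shows that any link is then a M\"obius map, which proves~(d).
\end{proof}

For Legendre equations of beta type, this leaves only Whipple's transformation and $z\mapsto-z$, except at the elliptic pairs $\{\frac14,\frac14\}$ and $\{\frac13,\frac16\}$.

\section{Another curiosity}\label{sec:cur}

The last row of Theorem~\ref{thm:param} links $\{\frac1{18},\frac13\}$ to $\{\frac13,\frac19\}$. One such link comes from Goursat's quartic map~\cite{Goursat}, and has the following Legendre form.

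\begin{theorem}
For $L>1$,
\[
P_{-4/9}^{-1/3}(L)=\Bigl(\frac{27}4\Bigr)^{1/9}\frac{\Gamma(10/9)}{\Gamma(4/3)}\,
\sqrt[4]{\frac{36}{(L+1)(L+17)}}\;
{\rm P}_{-1/6}^{-1/9}\Biggl(\frac{71+38L-L^2}{\sqrt{(L+1)(L+17)^3}}\Biggr).
\]
\end{theorem}

\begin{proof}
The right-hand argument $R$ satisfies
\[
1-R^2=\frac{128(L-1)^3}{(L+1)(L+17)^3},\qquad
\frac{dR}{1-R^2}=\frac{\sqrt{(L+1)(L+17)}}2\,\frac{dL}{1-L^2}.
\]
So the map $L\mapsto R^2$ pulls $H(\frac12,\frac19,\frac13)$ back to an equation that is singular only at $L=1,-1,\infty$, with exponent differences $\frac13,\frac13,\frac19$. These are the exponent differences of the left side. The Wronskian of~(\ref{eq:leg}) is proportional to $1/(1-z^2)$, so the second formula determines the algebraic prefactor up to a constant. Both sides are then Frobenius solutions of one equation, with exponent $\frac16$ at $L=1$. As $z\to1$, both $P_\nu^{-\mu}(z)$ and ${\rm P}_\nu^{-\mu}(z)$ are asymptotic to $|(z-1)/2|^{\mu/2}/\Gamma(1+\mu)$. Since $(1-R)/2\sim\frac{16}{729}\bigl((L-1)/2\bigr)^3$, the constant is as stated.
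\end{proof}

\end{document}
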